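# Deciding Polynomial Growth of Integer Matrix Monoids, and Mortality of Finite Ones, in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study growth and mortality of finitely generated matrix monoids: do the products grow only polynomially, and is one of them zero? Polynomial-time algorithms are known for non-negative integer matrices of polynomial growth. With negative entries, recent work gives polynomial space. We show that polynomial growth of integer matrices, finiteness of irreducible rational monoids, and mortality and minimum rank of finite rational monoids can all be decided in polynomial time. We also lower the bound on the length of a shortest zero product in a finite monoid from $3^{n^2}$ to $n^2 2^n$.

## 1 Introduction

A weighted automaton assigns a matrix to each letter, and many of its properties are properties of the monoid that these matrices generate. Most such properties are undecidable. One cannot decide whether a monoid of integer matrices is *mortal*, i.e. contains the zero matrix [18]. Nor can one decide whether a set of rational matrices has joint spectral radius at most 1 [5].

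We investigate a class where more is possible. A monoid is *tame* if every eigenvalue of every element is zero or a root of unity [4]. Finite monoids are tame. For integer matrices, tameness is the same as polynomial growth of the products, and the same as joint spectral radius at most 1.

For non-negative integer matrices the algorithmic picture is clear. Growth is determined by patterns in the underlying graph, which can be found in polynomial time [23, 12]. Kiefer and Mascle [14] showed that mortality of a tame monoid is then decidable in polynomial time. Kiefer and Ryzhikov [15] compute the minimum rank efficiently for monoids of zero-one matrices. These methods need the absence of cancellation, and they leave the case of negative entries open.

Much less is known in that case. Finiteness is decidable [10, 17], and for groups it is in polynomial time [3]. For monoids the first elementary bound is from 2020 [6]. The best bound is polynomial space, due to Ait El Manssour, Guttenberg, Lhote, Shirmohammadi and Worrell [1]. Their results also put tameness, and mortality of finite monoids, in PSPACE, and we know of no better bound for either. Almeida and Steinberg [2] bounded the length of a shortest zero product in a finite monoid of $n\times n$ matrices by $2^{O(n^2\log n)}$. Kiefer and Ryzhikov [16] recently improved this to $3^{n^2}$.

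#### Our contribution

We remove the restriction to non-negative entries.

**Theorem 1.** *Let $S$ be a monoid generated by finitely many given rational matrices. In deterministic polynomial time one can:*

1. *decide whether $S$ is tame;*
2. *if $S$ is completely reducible (for instance, irreducible), decide whether it is finite;*
3. *if $S$ is tame (for instance, finite), compute the minimum rank of its elements and a straight-line program for a product of that rank, and so decide mortality.*

**Theorem 2.** *In a finite monoid of rational $n\times n$ matrices, the minimum rank is attained by a product of fewer than $n^2 2^n$ generators. In a tame monoid, fewer than $n^3 2^n$ generators suffice.*

**Corollary 3.** *One can decide in polynomial time whether a finite set of integer matrices has joint spectral radius at most 1. One can also decide in polynomial time whether a weighted automaton with integer weights has polynomially bounded output.*

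The second question is equivalent to asking whether the automaton computes a $\mathbb Z$-polyregular function [8].

Our starting point is the work of Jecker, Mazowiecki and Purser [11] on determinising weighted automata, which combines two ideas. A factor that does not lower the rank can be treated as an invertible matrix. A property of all such factors can then be written as a polynomial identity and checked by a zeroness test on a product automaton. Their identity has unbounded degree, so their product automaton is exponential.

We show that for our problems an identity of degree four is enough, because the invertible matrices that arise must preserve a common positive definite form. Section 3 explains this.

#### Related work

The invertible replacement in [11] is close to a lemma of Bumpus, Haase, Kiefer, Stoienescu and Tanner [6]. Invariant forms are the basis of the algorithm of Babai, Beals and Rockmore for finite groups [3]. Controlling a matrix semigroup through its traces goes back to Schützenberger [21]. Studying it through the products $sas$, with $s$ of least non-zero rank, is classical semigroup theory and is central to [16].

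The closest algorithmic result for signed matrices is by Protasov and Voynov [19]. Using low tensor powers, they recognise in polynomial time the irreducible semigroups whose elements all have spectral radius one. Such semigroups contain no zero, whereas our algorithm must handle products that vanish.

## 2 Preliminaries

### 2.1 Matrix monoids

Fix a finite alphabet $\Sigma$ and a monoid morphism $M:\Sigma^*\to\mathbb Q^{n\times n}$ with $n\ge1$. The input consists of the matrices $M(a)$, $a\in\Sigma$, written in binary. Let $S=M(\Sigma^*)$.

The monoid $S$ is *irreducible* if $\mathbb Q^n$ has no proper non-zero invariant subspace. It is *completely reducible* if $\mathbb Q^n$ is a direct sum of invariant subspaces on which $S$ is irreducible.

Let $\rho(X)$ be the number of non-zero eigenvalues of $X\in\mathbb Q^{n\times n}$, counted with multiplicity. Then $\rho(X)=\operatorname{rk}X^n\le\operatorname{rk}X$. A *straight-line program* is a list of rules, each defining a word as a concatenation of letters and previously defined words.

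**Example 4.** Let
$$M(a)=\begin{pmatrix}0&1\\-1&-1\end{pmatrix},\qquad M(e)=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
We have $M(a^3)=\mathrm{Id}$, $M(eae)=0$ and $M(ea^2e)=-M(e)$. So $S$ is finite and mortal. Dropping the signs leaves the underlying graph unchanged but gives exponential growth.

### 2.2 The semisimple quotient

Let $A$ be the $\mathbb Q$-algebra spanned by $S$, and put
$$J=\{a\in A\mid \operatorname{tr}(ab)=0\text{ for all }b\in A\}.$$
By Dickson's theorem (see [9]), $J$ is the largest nilpotent ideal of $A$, and $\bar A=A/J$ has no non-zero nilpotent ideal. We write $\bar w$ for the class of $M(w)$ and $\bar S$ for the image of $S$ in $\bar A$. Matrices of $A$ that are congruent modulo $J$ have the same traces of powers, hence the same eigenvalues.

Choose a basis adapted to a maximal chain of invariant subspaces. In this basis $M$ is block triangular. Its block-diagonal part is a morphism, which we call $M'$.

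**Lemma 5.** *The monoid $S$ is tame if and only if $\bar S$ is finite. In that case all traces in $S$ are integers in $[-n,n]$, and $M'$ has finite image. If $S$ is completely reducible, then it is tame if and only if it is finite.*

*Proof.* Suppose $S$ is tame. Each trace is rational and is a sum of at most $n$ roots of unity, so it is an integer in $[-n,n]$. The class $\bar w$ is determined by the numbers $\operatorname{tr}M(wu)$, where $M(u)$ ranges over a basis of $A$. Hence $\bar S$ is finite.

Conversely, suppose $\bar S$ is finite. For every $w$ there are $i<j$ such that $M(w)^i-M(w)^j$ lies in $J$ and is therefore nilpotent. So every eigenvalue $\lambda$ of $M(w)$ satisfies $\lambda^i=\lambda^j$.

A nilpotent ideal annihilates every irreducible module, so $M'$ factors through $\bar S$. If $S$ is completely reducible, the basis can be chosen so that $M'=M$. ∎

### 2.3 Test sets

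A finite set $W\subseteq\Sigma^*$ containing $\varepsilon$ is a *test set* if it has the following property. Every rational polynomial of degree at most 4 in $n^2$ variables that vanishes on $M(W)$ vanishes on all of $S$. In particular, $M(W)$ spans $A$.

**Lemma 6.** *A test set can be computed in polynomial time.*

*Proof.* This is the usual zeroness algorithm [20, 22], applied to the morphism $w\mapsto(M(w)\oplus1)^{\otimes4}$. The entries of this matrix include all monomials of degree at most 4 in the entries of $M(w)$.

Start from $W=\{\varepsilon\}$. Add a word $wa$, with $w\in W$ and $a\in\Sigma$, whenever its matrix is outside the span of the matrices already obtained. This produces at most $(n+1)^8$ words, each of length less than $(n+1)^8$. The final span is closed under multiplication by letters, so it contains the matrix of every word. ∎

From now on $W$ is this test set. A *representation* is a morphism $N:\Sigma^*\to\mathbb Q^{m\times m}$ whose entries are linear functions of the entries of $M(w)$. Examples are $M$, $M'$, and the regular representation of any quotient of $\bar A$. An identity of degree at most 4 in $N(w)$ that holds on $W$ holds on $\Sigma^*$.

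### 2.4 Invariant forms

A *form* is a symmetric positive definite rational matrix $Q$. A matrix $g$ *preserves* $Q$ if $gQg^T=Q$. The matrices that preserve a given form are invertible and make up a bounded set. The next lemma is standard (compare [3]).

**Lemma 7.** *If $g_1,\dots,g_k\in\mathrm{GL}_r(\mathbb Q)$ generate a finite group, then they preserve a common form. Given any $g_1,\dots,g_k\in\mathrm{GL}_r(\mathbb Q)$, one can in polynomial time either find such a form or correctly report that the group they generate is infinite.*

*Proof.* Let $Z$ be the span of the matrices $X-g_iXg_i^T$ with $X$ symmetric. Consider the following linear conditions on a symmetric matrix $Q$:
$$g_iQg_i^T=Q\quad(1\le i\le k),\qquad \mathrm{Id}-Q\in Z.$$

Suppose the group $G$ is finite, and let $\pi(X)=|G|^{-1}\sum_{g\in G}gXg^T$. Every $g\in G$ is a product of the $g_i$, so telescoping gives $\mathrm{Id}-gg^T\in Z$. Hence $\pi(\mathrm{Id})$ is a solution, and it is positive definite. It is the only solution, since $\pi$ vanishes on $Z$ and any solution therefore satisfies $Q=\pi(Q)=\pi(\mathrm{Id})$.

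The algorithm computes a solution and returns it if it is positive definite. If it is not, or if there is no solution, the algorithm reports that $G$ is infinite. ∎

## 3 Overview of our main result

All our algorithms start from the empty word and repeatedly replace the current word $x$ by a word $xwx$ of smaller rank. We need to know where to look for $w$, and what follows when none is found.

Fix a representation $N$ of dimension $m$ and a word $x$ such that $N(x)$ has rank $r\ge1$. Write $N(x)=BC$ with $B\in\mathbb Q^{m\times r}$ and $C\in\mathbb Q^{r\times m}$. The *compression* at $x$ is the map
$$\varphi(w)=C\,N(w)\,B\in\mathbb Q^{r\times r}.$$
It satisfies
$$\varphi(wxw')=\varphi(w)\varphi(w'),\qquad N\big(x(wx)^k\big)=B\,\varphi(w)^k\,C\quad(k\ge0).\tag{1}$$
So $\varphi(\Sigma^*)$ is a semigroup, and it is finite whenever $N$ has finite image. Since $B$ has a left inverse and $C$ has a right inverse,
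$$\operatorname{rk}\varphi(w)=\operatorname{rk}N(xwx).\tag{2}$$
Thus $w$ preserves the rank exactly when $\varphi(w)$ is invertible. This is the invertible replacement of [6, 11].

Invertibility is not a polynomial identity, so it does not pass from a test set to all words. The following stronger property does.

**Definition 8.** The word $x$ is *rigid* for $N$ if there is a form $Q$ such that, for every word $w$, the matrix $\varphi(w)$ is zero or preserves $Q$.

In Example 4 the word $e$ is rigid, as its compression takes the values $0$, $1$ and $-1$.

**Lemma 9.** *Let $Q$ be a form. If $\varphi(w)$ is zero or preserves $Q$ for every $w\in W$, then the same holds for every $w\in\Sigma^*$. If $\varphi(w)$ preserves $Q$ for every $w\in W$, then it does so for every $w\in\Sigma^*$.*

**Lowering the rank.** In a finite monoid, invertible compressions generate a finite group and so preserve a form. It follows that any drop in rank has a small witness. Lemma 9 and the next proposition are proved in Section 4.

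**Proposition 10.** *Suppose $N$ has finite image and $\operatorname{rk}N(xwx)<\operatorname{rk}N(x)$ for some word $w$. Then this inequality holds for some $w\in W$. It also holds for some $w$ of length at most $m(m+1)/2$.*

**Deciding tameness.** Suppose we lower the rank while avoiding zero. We either reach a rigid word or obtain evidence that $S$ is not tame. A rigid word bounds the part of $\bar A$ on which it is non-zero. We factor that part out and repeat. Together with an integrality test, this gives the following result, proved in Section 5.

**Proposition 11.** *Tameness of $S$ is decidable in polynomial time.*

**Reaching the minimum rank.** If zero is allowed, the same descent ends at the minimum rank. Section 6 proves Theorem 2 and the following result.

**Proposition 12.** *If $S$ is tame, then its minimum rank, and a straight-line program for a word attaining it, can be computed in polynomial time.*

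Theorem 1 follows from Propositions 11 and 12 and the last statement of Lemma 5.

## 4 Rigid words

We first prove that rigidity can be checked on the test set, and then deduce Proposition 10.

*Proof of Lemma 9.* Put
$$Y(w)=\varphi(w)Q\varphi(w)^T,\qquad c(w)=\tfrac1r\operatorname{tr}\big(Y(w)Q^{-1}\big).$$
Both are quadratic in the entries of $M(w)$. Under the first hypothesis, the identities
$$Y(w)=c(w)\,Q,\qquad c(w)^2=c(w)$$
hold on $W$. Their degrees are at most 2 and 4, so they hold for all words. Hence $Y(w)\in\{0,Q\}$ for every $w$. As $Q$ is positive definite, $Y(w)=0$ forces $\varphi(w)=0$.

Under the second hypothesis, the quadratic identity $Y(w)=Q$ holds on $W$, hence everywhere. ∎

*Proof of Proposition 10.* The hypothesis implies $N(x)\neq0$, so the compression $\varphi$ is defined. By (2), it is not invertible at some word.

Suppose $\varphi(w)$ is invertible for all $w\in W$. These matrices lie in the finite semigroup $\varphi(\Sigma^*)$, so they generate a finite group. By Lemma 7 they preserve a form. By Lemma 9 every $\varphi(w)$ preserves this form and is therefore invertible, a contradiction.

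Now let $K=m(m+1)/2$, and suppose $\varphi(w)$ is invertible whenever $|w|\le K$. As before, these matrices preserve a form $Q$. Put $P=BQB^T$ and
$$E_j=\operatorname{span}\big\{\big(N(w)PN(w)^T,\,1\big)\ \big|\ |w|\le j\big\}.$$
These spaces consist of pairs of a symmetric $m\times m$ matrix and a scalar, so they have dimension at most $K+1$. Also $\dim E_0=1$.

The space $E_{j+1}$ is the sum of $E_0$ and the images of $E_j$ under the maps $(X,c)\mapsto(N(a)XN(a)^T,c)$, for $a\in\Sigma$. So the chain is constant after its first repetition, and $E_K$ contains the pair of every word.

The linear map $(X,c)\mapsto CXC^T-cQ$ sends the pair of $w$ to $\varphi(w)Q\varphi(w)^T-Q$. It vanishes on $E_K$ by the choice of $Q$. Hence every $\varphi(w)$ preserves $Q$, again a contradiction. ∎

## 5 Deciding tameness

This section proves Proposition 11 and Corollary 3. By Lemma 5, we must decide whether $\bar S$ is finite. We check that it lies in a lattice and that it is bounded.

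We store an element of $\bar A$, represented by $a\in A$, as its *trace vector*
$$t(a)=\big(\operatorname{tr}(aM(u))\big)_{u\in W}.$$
Since $M(W)$ spans $A$, the map $t$ is well defined and injective on $\bar A$. To multiply stored elements, we lift them to linear combinations of $M(W)$, multiply the lifts, and take traces. This takes polynomial time.

A vector is *small* if its entries are integers in $[-n,n]$. If $S$ is tame, every element of $\bar S$ has a small trace vector. We may therefore reject as soon as we meet an element of $\bar S$ whose vector is not small.

### 5.1 Integrality

The first step is a standard lattice saturation (compare [7]).

**Lemma 13.** *In polynomial time one can either conclude that $S$ is not tame, or establish that $t(\bar S)\subseteq\mathbb Z^W$.*

*Proof.* Maintain a set of words $W'$, initially $W$. Let $L$ be the group generated by the vectors $t(\bar w)$, $w\in W'$. Whenever $t(\overline{wa})\notin L$ for some $w\in W'$ and $a\in\Sigma$, add $wa$ to $W'$. Reject if any word of $W'$ has a vector that is not small. Membership in $L$ is decidable in polynomial time [13].

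Until rejection, $L$ is a sublattice of $\mathbb Z^W$ of constant rank $d=\dim\bar A$, so its covolume is at least 1. By Hadamard's inequality the initial covolume is at most $(n\sqrt{|W|})^d$. Each addition divides it by at least 2. So there are polynomially many additions, and all words in $W'$ have polynomial length.

On termination, $L$ contains $t(\bar\varepsilon)$ and is stable under right multiplication by letters. Hence it contains $t(\bar S)$. ∎

### 5.2 Boundedness

After the test of Lemma 13, we build ideals $0=I_0\subsetneq I_1\subsetneq\cdots$ of $\bar A$. While $I_{j-1}\ne\bar A$, we perform round $j$:

1. Let $N_j$ be the regular representation of $\bar A/I_{j-1}$. We also view it as a linear map on $\bar A$, with kernel $I_{j-1}$. Set $x:=\varepsilon$.
2. While some $w\in W$ satisfies $0<\operatorname{rk}N_j(xwx)<\operatorname{rk}N_j(x)$, set $x:=xwx$. Reject if $t(\bar x)$ is ever not small.
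3. Let $\varphi_j$ be the compression of $N_j$ at $x$. By (2), each $\varphi_j(w)$ with $w\in W$ is zero or invertible. Apply Lemma 7 to the invertible ones, and reject if it reports an infinite group.
4. Set $s_j=\bar x$ and $I_j=I_{j-1}+\bar As_j\bar A$.

We accept when $I_j=\bar A$. The word $x$ may be exponentially long, and only $t(\bar x)$ is stored.

**Lemma 14.** *The algorithm runs in polynomial time.*

*Proof.* Step 2 keeps $N_j(x)\ne0$, so $s_j\notin I_{j-1}$. Hence there are at most $\dim\bar A\le n^2$ rounds. The rank decreases at each iteration of step 2, so each round has at most $n^2$ iterations.

It remains to bound the numbers involved. The ideal $I_{j-1}$ is spanned by the elements $\bar us_i\bar v$ with $i<j$ and $u,v\in W$. A basis of $\bar A/I_{j-1}$ can be chosen among the classes of words of $W$. So $N_j$, the ranks, the compression and the form are obtained by a fixed number of stages of linear algebra. These start from the input and the small vectors $t(s_1),\dots,t(s_{j-1}),t(\bar x)$. We recompute everything from these data each time, so bit sizes do not accumulate. ∎

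**Lemma 15.** *The algorithm accepts if and only if $S$ is tame.*

*Proof.* Suppose $S$ is tame. Then all vectors met are small, and $\bar S$ is finite. Each semigroup $\varphi_j(\Sigma^*)$ is thus finite, so its invertible elements generate a finite group. No step rejects.

Conversely, suppose the algorithm accepts after $\ell$ rounds. By Lemma 9, the final word of each round $j$ is rigid for $N_j$. So every set $\varphi_j(\Sigma^*)$ is bounded. Write $N_j(s_j)=B_jC_j$ for the factorisation that defines $\varphi_j$, and consider the linear map
$$\Lambda(a)=\big(C_j\,N_j(\bar ua\bar v)\,B_j\big)_{1\le j\le\ell,\ u,v\in W}\qquad(a\in\bar A).$$
The components of $\Lambda(\bar w)$ are the matrices $\varphi_j(uwv)$. Hence $\Lambda(\bar S)$ is bounded.

We claim that $\Lambda$ is injective. Let $\Lambda(a)=0$, and let $H=\bar Aa\bar A$. The ideal $H$ is spanned by the elements $\bar ua\bar v$ with $u,v\in W$. Therefore $N_j(s_jHs_j)=0$, that is, $s_jHs_j\subseteq I_{j-1}$. It follows that $I_jHI_j\subseteq I_{j-1}$, and so
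$$(H\cap I_j)^3\subseteq H\cap I_{j-1}\qquad(1\le j\le\ell).$$
Since $I_\ell=\bar A$ and $I_0=0$, the ideal $H$ is nilpotent. The algebra $\bar A$ has no non-zero nilpotent ideal, so $a=0$. This proves the claim.

An injective linear map has a linear left inverse, so $t(\bar S)$ is bounded. It lies in $\mathbb Z^W$ by Lemma 13, so it is finite. By Lemma 5, $S$ is tame. ∎

Lemmas 14 and 15 prove Proposition 11.

### 5.3 Integer matrices and weighted automata

*Proof of Corollary 3.* Suppose first that $S$ is tame. In the basis of Section 2.2, write $M(a)=M'(a)+U(a)$, with $U(a)$ strictly block triangular. Expand the product $M(w)$. Terms with $n$ or more factors $U(a)$ vanish. The remaining terms are uniformly bounded, because $M'$ has finite image. Hence $\|M(w)\|=O(|w|^{n-1})$.

Suppose instead that $S$ is not tame, and that all its eigenvalues are algebraic integers. Some $M(w)$ has a non-zero eigenvalue that is not a root of unity. By Kronecker's theorem, one of its conjugates has modulus greater than 1. That conjugate is also an eigenvalue of $M(w)$, so $\|M(w^k)\|$ grows exponentially.

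For integer matrices, the joint spectral radius is therefore at most 1 exactly when $S$ is tame.

Now let $f$ be computed by a weighted automaton with integer weights. Minimise it over $\mathbb Q$ in polynomial time [20, 22], obtaining a morphism $M$. We may assume $f\neq0$. The eigenvalues of $M(w)$ are among those of the original integer matrix of $w$, so they are algebraic integers.

By minimality, each entry of $M(w)$ is a fixed linear combination of finitely many values $f(uwv)$. Conversely, $f(w)$ is linear in $M(w)$. So $f$ is polynomially bounded if and only if $M$ is, and by the above this holds if and only if $M(\Sigma^*)$ is tame. ∎

## 6 Computing the minimum rank

We now prove Proposition 12 and Theorem 2. A tame monoid may be infinite, so we run the descent in a finite image of it. The next lemma transfers the result back.

**Lemma 16.** *Let $N$ be a representation with finite image, such that $M(u)$ and $M(v)$ have the same eigenvalues, with multiplicities, whenever $N(u)=N(v)$. Suppose that $\operatorname{rk}N(xwx)=\operatorname{rk}N(x)$ for all words $w$. Then the minimum rank in $S$ is $\rho(M(x))$, and it is attained by $M(x^n)$.*

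*Proof.* Let $w$ be any word. We claim that $N(x(wx)^k)=N(x)$ for some $k\ge1$. This is clear if $N(x)=0$. Otherwise $\varphi(w)$ is an invertible element of a finite semigroup. So $\varphi(w)^k=\mathrm{Id}$ for some $k\ge1$, and the claim follows from (1). Hence
$$\operatorname{rk}M(w)\ \ge\ \operatorname{rk}M\big(x(wx)^k\big)\ \ge\ \rho\big(M(x(wx)^k)\big)\ =\ \rho(M(x))\ =\ \operatorname{rk}M(x^n).\qquad∎$$

*Proof of Proposition 12.* Let $N$ be the regular representation of $\bar A$. It has finite image by Lemma 5. It is faithful on $\bar A$, so it satisfies the eigenvalue condition of Lemma 16.

Start from $x_0=\varepsilon$. While some $w\in W$ satisfies $\operatorname{rk}N(x_iwx_i)<\operatorname{rk}N(x_i)$, record the rule $x_{i+1}=x_iwx_i$. There are at most $n^2$ steps. We store only the rules and the vectors $t(\bar x_i)$, which are small because $S$ is tame. So the computation takes polynomial time.

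Let $x$ be the last word. By Proposition 10, no word $w$ at all makes the rank of $N(xwx)$ smaller than that of $N(x)$. By Lemma 16, the word $x^n$ has minimum rank, and one more rule gives a straight-line program for it.

To compute this rank, lift $\bar x$ to a linear combination $a$ of $M(W)$. The matrices $a$ and $M(x)$ have the same eigenvalues, so the answer is $\rho(a)=\operatorname{rk}a^n$. ∎

*Proof of Theorem 2.* Take $N=M$ if $S$ is finite, and $N=M'$ otherwise. In both cases $N$ has dimension $n$ and finite image. Perform the same descent, but choose each $w$ of length at most $K=n(n+1)/2$, as Proposition 10 allows.

There are at most $n$ steps, and $|x_{i+1}|\le2|x_i|+K$. The last word $x$ therefore satisfies
$$|x|\le(2^n-1)K<n^22^n.$$

If $S$ is finite, then $\operatorname{rk}M(x)=\operatorname{rk}M(xwx)\le\operatorname{rk}M(w)$ for every $w$, so $x$ has minimum rank. Otherwise, note that $M'(u)$ and $M(u)$ always have the same eigenvalues. Lemma 16 then shows that $x^n$ has minimum rank, and its length is less than $n^32^n$. ∎

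## 7 Conclusion

We do not settle the complexity of finiteness for arbitrary rational matrix monoids. Our algorithm decides whether $\bar S$ is finite. If it is, and $S$ is not completely reducible, the entries outside the diagonal blocks may be bounded or may grow polynomially. We do not know how to separate these two cases with identities of bounded degree, and PSPACE [1] remains the best bound for doing so.

The length bound of Theorem 2 is still exponential, whereas it is polynomial for mortality of non-negative integer matrices [14]. Each step of our descent inserts a word of only quadratic length, but uses the current word twice. It remains open whether this doubling can be avoided.
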